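\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\grFrob}{\mathrm{grFrob}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qq}{\mathsf{q}}

\begin{document}

\title[Superspace coinvariants in type $D$]
{Superspace coinvariants in type $D$ and free loops in flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a complex reflection group $G$ act on $n$ commuting and $n$ anticommuting variables, and let $SR_G$ be the quotient
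by the invariants of positive degree. We find the bigraded character of $SR_G$ for every group $G(r,p,n)$, extending the
known cases of symmetric groups and wreath products. In type $D$ the ring is the permutation module on the faces of the
Coxeter complex, twisted by the determinant. This proves a conjecture of Murai, Rhoades, and Wilson in the last classical
type. The proof rests on a superspace form of Chevalley's freeness theorem. For symmetric groups and wreath products it
also determines all higher syzygies. As a result, Theta operators compute the Betti numbers of the free loop space of
every partial flag manifold of $U(n)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

The {\em coinvariant ring} of a finite linear group is the quotient of a polynomial ring by the invariants of positive
degree. Much recent work allows several sets of variables, some commuting ({\em bosonic}) and some anticommuting
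({\em fermionic}). For the symmetric group $\symm_n$, D'Adderio, Iraci, and Vanden Wyngaerd \cite{DIV} proposed a formula
in terms of Theta operators which covers up to two sets of each kind. Its purely bosonic case is Haiman's theorem
\cite{Haiman}. Its purely fermionic case was proved by Iraci, Rhoades, and Romero \cite{IRR}, starting from a theorem of
Kim and Rhoades \cite{KR} which holds uniformly for reflection groups. No such uniform theorem is available once bosonic
and fermionic variables are mixed. With one set of each kind, we solve the problem for the whole infinite family
$G(r,p,n)$ of complex reflection groups.To state our results, let {\em superspace} be the ring
\begin{equation*}
\Omega \coloneqq \CC[x_1,\dots,x_n]\otimes\wedge\{\theta_1,\dots,\theta_n\}.
\end{equation*}
It is bigraded, with $q$ tracking $x$-degree and $z$ tracking $\theta$-degree. If $M$ is a bigraded space, $M^k$ denotes
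its piece of $\theta$-degree $k$. A finite group $G\subset GL_n(\CC)$ acts by the same linear substitutions on both sets of
variables, and its {\em superspace coinvariant ring} is
\begin{equation*}
SR_G\coloneqq\Omega/\langle\Omega^G_+\rangle .
\end{equation*}

For $G=\symm_n$ this ring was the subject of the Fields conjectures. Rhoades and Wilson \cite{RW} found its Hilbert
series, and Angarone, Commins, Karn, Murai, and Rhoades \cite{ACKMR} found a monomial basis. Murai, Rhoades, and Wilson
\cite{MRW} then proved the formula
\begin{equation}
\label{fields}
\grFrob(SR^k_{\symm_n};q)=\Theta_{e_k}\nabla e_{n-k}\mid_{t=0}\qquad(0\le k<n),
\end{equation}
which we have written in the notation of \cite{DIV}. Bhattacharya \cite{Bhattacharya} proved the type $B$ Hilbert series
predicted by Sagan and Swanson \cite{SS}. The wreath products $G(r,1,n)$ were treated by Bhattacharya and Rhoades
\cite{BR} and by Bhattacharya, Corteel, Jiang, Lentfer, and Rhoades \cite{BCJLR}.

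For other groups there is a prediction. Given a Weyl group $W$, let $\Sigma_m$ be the set of $m$-dimensional faces of
its reflection arrangement. Then $\Sigma=\bigsqcup_m\Sigma_m$ is the Coxeter complex.

\begin{conjecture}
\label{face-conjecture}
{\em (Murai-Rhoades-Wilson \cite{MRW})}
There is a surjection of $W$-modules $SR_W\twoheadrightarrow\CC[\Sigma]\otimes\det$.
\end{conjecture}

The two sides are isomorphic in types $A$ and $B$. Type $D$ has been left open by the papers above. They rely on a
description of the harmonic space by differential operators which already fails for $D_4$; see \cite{SW}. Our first
result settles this type, with an isomorphism in each fermionic degree.

\begin{theorem}
\label{type-D-theorem}
Let $W$ be the Weyl group of type $D_n$, where $n\ge2$. For $0\le k\le n$ we have an isomorphism of ungraded $W$-modules
\begin{equation*}
SR_W^k\cong\CC[\Sigma_{n-k}]\otimes\det .
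\end{equation*}
\end{theorem}

We deduce Theorem~\ref{type-D-theorem} from a bigraded formula for every $G=G(r,p,n)$ with $p>1$. Type $D_n$ is the case
$r=p=2$. Set $b\coloneqq r/p$ and
\begin{equation*}
H_m\coloneqq\prod_{j=1}^m\frac{1+zq^{rj-1}}{1-q^{rj}}.
\end{equation*}
An element $g\in G$ is a monomial matrix. A cycle $\gamma$ of its underlying permutation has a length
$\ell=\ell(\gamma)$ and a color $\zeta=\zeta(\gamma)$, defined by $g^{\ell}x_i=\zeta x_i$ for $i\in\gamma$. Put
\begin{equation*}
F_s(\gamma)\coloneqq\frac{1-\zeta^{s+1}(-zq^s)^{\ell}}{1-\zeta q^{\ell}},\qquad\qquad
\Xi(g)\coloneqq\prod_\gamma F_0(\gamma),
\end{equation*}
and
\begin{align*}
\Phi(g)&\coloneqq\prod_\gamma F_b(\gamma)
   +zq^{b-1}\sum_{\ell(\gamma)=1}\zeta(\gamma)^b\prod_{\gamma'\ne\gamma}F_b(\gamma'),\\
\Psi(g)&\coloneqq q^{bn}\,\Xi(g)+zq^{bn-1}\Big(\Xi(g)-\prod_\gamma(F_0(\gamma)-1)\Big).
\end{align*}

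\begin{theorem}
\label{main-theorem}
Let $G=G(r,p,n)$ with $p>1$. The $q$-graded trace of $g\in G$ on $SR_G^k$ is $\chi'_k(g)+\chi''_k(g)$. Here $\chi'_n=0$,
and the other terms are the coefficients in the expansions
\begin{equation}
\label{main-equation}
\Phi(g)-\Psi(g)=\sum_{k=0}^{n-1}\chi'_k(g)\,z^kH_{n-1-k},\qquad\quad
\Xi(g)-\Phi(g)=\sum_{k=0}^{n}\chi''_k(g)\,z^kH_{n-k}.
\end{equation}
\end{theorem}

The polynomials $z^kH_{N-k}$ vanish to different orders at $z=0$, so \eqref{main-equation} determines the coefficients.
Remark~\ref{positive-remark} gives a formula for the Hilbert series without signs. Combined with the case $p=1$,
Theorem~\ref{main-theorem} gives the bigraded character of $SR_G$ for every irreducible complex reflection group other
than the $34$ exceptional ones. The dimensions have a simple generating function.

\begin{corollary}
\label{dimension-corollary}
Fix $r$ and $p>1$. We have
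\begin{equation*}
\sum_{n\ge1}\sum_{m=0}^n\dim SR^{\,n-m}_{G(r,p,n)}\;y^m\,\frac{u^n}{n!}
=\frac{e^{(r-1)u}+ye^{ru}-(1+y)(1+u)e^{(r-1-b)u}}{1-y(e^{ru}-1)}.
\end{equation*}
\end{corollary}

The ring $SR_G=\Tor_0^{\Omega^G}(\Omega,\CC)$ describes the generators of $\Omega$ as a module over its invariants. In the
bosonic setting this module is free, by Chevalley's theorem. In superspace it is not, and the higher $\Tor$ groups form
the Hochschild homology of the classical coinvariant ring. For $p=1$ we compute all of them.

\begin{theorem}
\label{tor-theorem}
Let $G=G(r,1,n)$ with $r\ge1$. For $g\in G$ we have an equality of bigraded traces
\begin{equation*}
\sum_{h\ge0}\sigma^h\,\tr\big(g\mid\Tor_h^{\Omega^G}(\Omega,\CC)\big)
=\sum_{k=0}^n\tr\big(g\mid SR_G^k\big)\prod_{j=n-k+1}^n\frac{1+\sigma q^{rj}}{1-\sigma zq^{rj-1}}.
\end{equation*}
\end{theorem}

This gives the symmetric functions in \eqref{fields} a topological meaning. For a composition $\mu$ of $n$, let
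$\FF_\mu=U(n)/\prod_iU(\mu_i)$ be the partial flag manifold, and let $L\FF_\mu$ be its free loop space.

\begin{corollary}
\label{loop-corollary}
The Poincar\'e series of $L\FF_\mu$ is
\begin{equation*}
\sum_i\dim H^i(L\FF_\mu;\CC)\,y^i
=\sum_{k=0}^{n-1}y^k\,\big\langle\Theta_{e_k}\nabla e_{n-k},h_\mu\big\rangle\mid_{q=y^2,\;t=0}
\prod_{j=n-k+1}^n\frac{1+y^{2j-1}}{1-y^{2j-2}}.
\end{equation*}
\end{corollary}

Burfitt and Grbi\'c \cite{BG} studied the integral cohomology of these spaces for complete flag manifolds of rank two. We
know of no earlier formula for their Betti numbers in all ranks.

\begin{remark}
\label{scope-remark}
We prove nothing about the exceptional groups, so Conjecture~\ref{face-conjecture} is settled here only in type $D$. We do
not compute the higher $\Tor$ groups for $p>1$, and our results do not address two bosonic sets of variables.
\end{remark}

Our proofs play two estimates against each other. Explicit relations show that a generator of $\theta$-degree $k$ needs
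only the first $n-k$ basic invariants and their differentials as coefficients. This bounds the space of generators from
below. A filtration with complete intersection quotients bounds it from above, and a lattice path identity shows that
the bounds agree. For $p>1$ we first cut the module into two parts, one of which needs only $n-k-1$ invariants.

Several ingredients have precedents. Our upper bound follows the pattern of Rhoades and Wilson \cite{RW}, who eliminate
fermionic monomials triangularly and arrive at regular sequences. Our filtration by poles is modeled on Deligne's weight
filtration of logarithmic forms \cite{Deligne}. Freeness over a subalgebra which omits the last differentials was found,
for certain isotypic components of $\Omega$, by Reiner and Shepler \cite{RS} and by Reiner, Shepler, and Sommers
\cite{RSS}. The only earlier result on $SR_G$ that we use is \eqref{fields}, and it enters only in
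Corollary~\ref{loop-corollary}.

Section~\ref{Background} collects notation and standard facts. Section~\ref{Main} proves Theorem~\ref{main-theorem}.
Section~\ref{TypeD} derives Theorem~\ref{type-D-theorem} and Corollary~\ref{dimension-corollary} from it.
Section~\ref{Loops} proves Theorem~\ref{tor-theorem} and Corollary~\ref{loop-corollary}.

\section{Background}
\label{Background}

Write $[n]\coloneqq\{1,\dots,n\}$. Inequalities between power series are meant coefficientwise. All modules are
bigraded, live in nonnegative bidegrees, and have finite-dimensional bigraded pieces. The series $\Hilb(M^k)$ and
$\tr(g\mid M^k)$ include the factor $z^k$.

Let $p$ divide $r$ and put $b=r/p$. The group $G(r,p,n)$ consists of the $n\times n$ monomial matrices whose nonzero
entries are $r$-th roots of unity and have as product a $b$-th root of unity. Define
\begin{equation*}
X_i\coloneqq x_i^r,\qquad\eta_i\coloneqq x_i^{r-1}\theta_i,\qquad
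P_j\coloneqq\sum_iX_i^j,\qquad Q_j\coloneqq\sum_iX_i^{j-1}\eta_i\qquad(j\ge1).
\end{equation*}
Let $df\coloneqq\sum_i(\partial f/\partial x_i)\theta_i$. Solomon's theorem \cite{Solomon} states that if a reflection group
$G$ has basic invariants $f_1,\dots,f_n$, then $\Omega^G=\CC[f_1,\dots,f_n]\otimes\wedge\{df_1,\dots,df_n\}$. Thus, if
\begin{equation*}
A_m\coloneqq\CC[P_1,\dots,P_m]\otimes\wedge\{Q_1,\dots,Q_m\},
\end{equation*}
then $A\coloneqq A_n$ is the ring of $G(r,1,n)$-invariants. We have $\Hilb(A_m)=H_m$, and every $P_j$ and $Q_j$ lies in
the augmentation ideal $A_+$. For an $A$-module $M$ we set
\begin{equation*}
\overline M\coloneqq M/A_+M .
\end{equation*}
In particular $SR_{G(r,1,n)}=\overline\Omega$. For $p>1$, the basic invariants of $G(r,p,n)$ are $P_1,\dots,P_{n-1}$ and
$E\coloneqq(x_1\cdots x_n)^b$. Therefore
\begin{equation}
\label{Y-definition}
SR_{G(r,p,n)}=\overline Y,\qquad\text{where }Y\coloneqq\Omega/\EE\text{ and }\EE\coloneqq\langle E,dE\rangle .
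\end{equation}

It is convenient to write monomials logarithmically. Put $\delta_i\coloneqq\theta_i/x_i$, and let $\delta_J$ be the
increasing product of the $\delta_i$ for $i\in J$. The monomials of $\Omega$ are the elements $x^\alpha\delta_J$ with
$\alpha\in\mathbb Z_{\ge0}^n$ and $\alpha_i\ge1$ for all $i\in J$. Let $\Omega_\alpha$ be the span of those with exponent
$\alpha$. We have $Q_j=\sum_iX_i^j\delta_i$. We extend the notation by
\begin{equation*}
P_0\coloneqq n,\qquad Q_0\coloneqq\delta_1+\cdots+\delta_n .
\end{equation*}
The form $Q_0$ does not belong to $\Omega$, but $dE=bEQ_0$ does.

If $\nu$ homogeneous polynomials in $\nu$ variables have no common zero except the origin, they form a regular sequence.
When the variables have weight $\qq$ and the degrees are $d_1,\dots,d_\nu$, the quotient has Hilbert series
$\prod_i[d_i]_{\qq}$. Here $[d]_{\qq}=1+\qq+\cdots+\qq^{d-1}$, and we write $[d]!_{\qq}=[1]_{\qq}\cdots[d]_{\qq}$.

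Finally, the {\em Koszul complex} of an $A$-module $M$ is
\begin{equation*}
\mathcal K(M)\coloneqq M\otimes\wedge\{\epsilon_1,\dots,\epsilon_n\}\otimes\CC[v_1,\dots,v_n],\qquad
\partial\epsilon_j=P_j,\quad\partial v_j=Q_j .
\end{equation*}
The odd variable $\epsilon_j$ and the even variable $v_j$ have homological degree $1$ and the bidegrees of $P_j$ and
$Q_j$. The complex $\mathcal K(A)$ is a free resolution of $\CC$, so $\mathcal K(M)$ computes $\Tor^A(M,\CC)$.

\section{Proof of Theorem~\ref{main-theorem}}
\label{Main}

We begin with a condition which limits the invariants that a generator can use. Let $0\le N\le n$. Call an $A$-module $M$
{\em $N$-bounded} if $M^k=0$ for $k>N$ and if, whenever $0\le k\le N$ and $j>N-k$,
\begin{equation}
\label{bounded}
Q_jM^k\subseteq\sum_{s=1}^{N-k}Q_sM^k\qquad\text{and}\qquad
P_jM^k\subseteq\sum_{s=1}^{N-k}P_sM^k+A_+M^{k-1}.
\end{equation}
A quotient of an $N$-bounded module is $N$-bounded. For any $A$-module $M$, let $M_k$ be the submodule generated by
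$M^0+\cdots+M^k$, with $M_{-1}=0$.

\begin{lemma}
\label{spanning-lemma}
Let $M$ be $N$-bounded, and let $V\subseteq M$ be a bigraded subspace which generates $M$. For $0\le k\le N$ we have
\begin{equation*}
A_+M_k=\sum_{i=0}^k(A_{N-i})_+V^i\qquad\text{and}\qquad M_k=\sum_{i=0}^kA_{N-i}V^i .
\end{equation*}
\end{lemma}

\begin{proof}
The module $M_k$ is generated by $V^0+\cdots+V^k$, so the second equality follows from the first. Put $m=N-k$. By
induction on $k$, it is enough to show that $A_+V^k\subseteq(A_m)_+V^k$ in the quotient $M/A_+M_{k-1}$.

Let $L$ be the image of $M^k$ in this quotient. The part of $M_{k-1}$ of $\theta$-degree $k$ lies in $A_+M_{k-1}$, so
$L=\CC[P_1,\dots,P_n]V^k$. The second inclusion in \eqref{bounded} gives $\sum_jP_jL=\sum_{s\le m}P_sL$, and hence
$L=V^k+\sum_{s\le m}P_sL$. Induction on $x$-degree now yields
\begin{equation*}
L=\CC[P_1,\dots,P_m]\,V^k\qquad\text{and}\qquad\sum_jP_jL=\CC[P_1,\dots,P_m]_+\,V^k .
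\end{equation*}
Next consider $Q_{j_1}\cdots Q_{j_e}L$ with $e\ge1$. Apply the first inclusion in \eqref{bounded} to $Q_{j_e}L$, and move
the resulting factors $Q_s$ to the left. By induction on $e$, the space $Q_{j_1}\cdots Q_{j_e}L$ lies in
$\wedge^e\{Q_1,\dots,Q_m\}\cdot L$. These spaces and $\sum_jP_jL$ together span a space containing $A_+V^k$.
\end{proof}

For any $A$-module $M$, define
\begin{equation*}
\Bd_N(M)\coloneqq\sum_{k=0}^N\Hilb(\overline M^k)\,H_{N-k}.
\end{equation*}
Suppose $M$ is $N$-bounded, and take $V$ to be a bigraded complement of $A_+M$. By Lemma~\ref{spanning-lemma} the
multiplication map
\begin{equation}
\label{free-map}
\bigoplus_{k=0}^NA_{N-k}\otimes V^k\longrightarrow M
\end{equation}
is surjective. If in addition $\Bd_N(M)\le\Hilb(M)$, it is bijective, and we say that $M$ is {\em $N$-free}. Since
$M\mapsto\overline M$ is right exact, the inequality $\Bd_N(M)\le\Hilb(M)$ holds as soon as it holds for the successive
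quotients of a finite filtration of $M$.

We now introduce the modules to which this will be applied. A {\em pole} of the monomial $x^\alpha\delta_J$ is an index
$i\in J$ with $\alpha_i<r$. Whenever $b$, $\EE$, or $Y$ is mentioned, we assume $p>1$, so that $1\le b<r$. Call a monomial
{\em tame} if every pole $i$ has $\alpha_i\ge b$, with equality for at most one pole. Let $\Omega'$ be the span of the tame
monomials. Multiplication by $X_i$ or $\eta_i$ creates no poles and does not change the exponents of the poles which
remain. So $\Omega'$ is an $A$-submodule. It is also stable under $G(r,1,n)$.

\begin{lemma}
\label{ideal-lemma}
The ideal $\EE$ is the direct sum of the spaces $\EE_\alpha=\EE\cap\Omega_\alpha$, and $\EE_\alpha=0$ unless $\alpha_i\ge b$
for all $i$. In that case let $U=\{i:\alpha_i=b\}$. Then $\EE_\alpha$ has a basis consisting of the elements
\begin{equation}
\label{ideal-basis}
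x^\alpha\delta_J\qquad\text{and, if }U\ne\emptyset,\qquad x^\alpha\Big(\sum_{i\in U}\delta_i\Big)\delta_J,
\end{equation}
where $J$ runs over the subsets of $[n]\setminus U$. In particular $\EE\subseteq\Omega'$, and $\EE_\alpha=\Omega_\alpha$ if
$|U|\le1$.
\end{lemma}

\begin{proof}
Both $E$ and $dE$ lie in $\Omega_{b\one}$, where $\one=(1,\dots,1)$. The space $\Omega_{\alpha-b\one}$ has basis
$x^{\alpha-b\one}\delta_J$ for $J\subseteq[n]\setminus U$. Multiplying by $E$ gives the first family. Multiplying by
$EQ_0$ gives the second family modulo the span of the first. The remaining assertions can be read off from the basis.
\end{proof}

We may therefore form the exact sequence
\begin{equation}
\label{Y-sequence}
0\to Y'\to Y\to Y''\to0,\qquad Y'\coloneqq\Omega'/\EE,\quad Y''\coloneqq\Omega/\Omega' .
\end{equation}
The point of this cut is that $Y'$ satisfies one more relation than $\Omega$ does.

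\begin{lemma}
\label{relation-lemma}
The modules $\Omega$, $Y$, and $Y''$ are $n$-bounded. The module $Y'$ is $(n-1)$-bounded.
\end{lemma}

\begin{proof}
Let $\omega=x^\alpha\delta_J$ be a monomial with $|J|=k$. Put $I=[n]\setminus J$ and $m=n-k$, and write
\begin{equation*}
f(y)\coloneqq\prod_{i\in I}(y-X_i)=\sum_{s=0}^mf_sy^s,\qquad f_m=1 .
\end{equation*}
For $j\ge0$ consider the form
\begin{equation*}
D_j\coloneqq\sum_{s=0}^mf_sQ_{j+s}=\sum_{l=1}^nX_l^jf(X_l)\delta_l=\sum_{l\in J}X_l^jf(X_l)\delta_l .
\end{equation*}
For $i\in J$ write $\omega=\delta_i\omega_i$, where $\omega_i=\pm x^\alpha\delta_{J\setminus i}\in\Omega^{k-1}$. Then
$D_j\omega=0$ and $D_j\omega_i=X_i^jf(X_i)\omega$. Sum the latter identity over $i\in J$, and recall that $f(X_i)=0$ for
$i\in I$. We obtain
\begin{equation}
\label{relations}
\sum_{s=0}^mQ_{j+s}(f_s\omega)=0,\qquad\quad
\sum_{s=0}^mP_{j+s}(f_s\omega)=\sum_{i\in J}\sum_{s=0}^mQ_{j+s}(f_s\omega_i).
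\end{equation}
For $j\ge1$ these relations give
\begin{equation*}
Q_{j+m}\Omega^k\subseteq\sum_{1\le s<j+m}Q_s\Omega^k\qquad\text{and}\qquad
P_{j+m}\Omega^k\subseteq\sum_{1\le s<j+m}P_s\Omega^k+A_+\Omega^{k-1}.
\end{equation*}
By induction on $j$, the module $\Omega$ is $n$-bounded. So are its quotients $Y$ and $Y''$.

Now let $\omega$ be tame. Then $f_s\omega$ and $f_s\omega_i$ lie in $\Omega'$, so the relations with $j\ge1$ hold in $Y'$.
We claim that we can also use $j=0$. Define $\beta$ by $\beta_i=\alpha_i+r$ for $i\in I$ and $\beta_i=\alpha_i$ for
$i\in J$. Since $\omega$ is tame and $r>b$, every $\beta_i$ is at least $b$ and at most one equals $b$. By
Lemma~\ref{ideal-lemma}, $\Omega_\beta\subseteq\EE$.

If $m=0$, then $\omega\in\Omega_\beta$. Hence $(Y')^n=0$. If $m\ge1$, take $j=0$ in \eqref{relations}. As
$f_0=\pm\prod_{i\in I}X_i$, the terms with $s=0$ lie in $\Omega_\beta$ and vanish in $Y'$. The remaining terms show that
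\begin{equation*}
Q_m(Y')^k\subseteq\sum_{s=1}^{m-1}Q_s(Y')^k\qquad\text{and}\qquad
P_m(Y')^k\subseteq\sum_{s=1}^{m-1}P_s(Y')^k+A_+(Y')^{k-1}.
\end{equation*}
Together with the relations for $j\ge1$, this is \eqref{bounded} for $N=n-1$.
\end{proof}

The upper bounds come from two families of model modules. For $K\subseteq[n]$, let
\begin{equation*}
\Gamma_K\coloneqq\CC[X_i:i\in K]\otimes\wedge\{\eta_i:i\in K\}.
\end{equation*}
The ring $A$ acts on $\Gamma_K$ with the variables indexed outside $K$ set to zero. A monomial of $\Gamma_K$
{\em involves} $i$ if it is divisible by $X_i$ or $\eta_i$. For $T\subseteq K$, let $\Gamma_{K,T}$ be the quotient of
$\Gamma_K$ by the span of the monomials which involve every $i\in T$. Note that $\Gamma_{K,\emptyset}=0$.

\begin{lemma}
\label{model-lemma}
If $|K|=\nu$, then $\Bd_\nu(\Gamma_K)\le\Hilb(\Gamma_K)$ and $\Bd_{\nu-1}(\Gamma_{K,T})\le\Hilb(\Gamma_{K,T})$.
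\end{lemma}

\begin{proof}
By symmetry we may assume that $K=[\nu]$ and that $T$ consists of the $\tau$ largest elements of $K$. Let $\qq=q^r$ and
$w=zq^{r-1}$ be the weights of $X_i$ and $\eta_i$. Then
\begin{equation}
\label{H-product}
[m]!_{\qq}\,H_m=\prod_{c=0}^{m-1}\frac{1+w\qq^c}{1-\qq}.
\end{equation}

Fix $J\subseteq K$, and put $I=K\setminus J$ and $m=|I|$. For $j\in J$ let
\begin{equation*}
g_j(y)\coloneqq\prod_{i\in I,\ i<j}(y-X_i),\qquad c_j\coloneqq\deg g_j .
\end{equation*}
The element $\sum_{l\in K}g_j(X_l)\eta_l$ is a $\CC[X]$-linear combination of the $Q_s$, so it lies in the ideal
$A_+\Gamma_K$. Multiply it by $\eta_{J\setminus j}$. The only terms which survive are those with $l=j$, and those with
$l\in I$ and $l>j$. So, in $\overline{\Gamma_K}$, the element $g_j(X_j)\eta_J$ is a $\CC[X]$-linear combination of
monomials $\eta_{J'}$ for which $J'$ has a larger sum than $J$.

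Order the subsets of each size so that larger sums come first. We obtain filtrations of $\overline{\Gamma_K}$ and
$\overline{\Gamma_{K,T}}$ with one successive quotient for each $J$. That quotient is generated over $\CC[X]$ by $\eta_J$.
It is killed by the $g_j(X_j)$ for $j\in J$, and by every $P_s$. We may assume that all $c_j\ge1$, since otherwise the
quotient is zero, as are the bounds below.

{\bf Case 1.} The module $\Gamma_K$.

At a common zero of the $g_j(X_j)$, every coordinate equals $X_i$ for some $i\in I$. Thus the coordinates take at most $m$
distinct nonzero values $y_e$, with positive multiplicities $n_e$. If also $P_1=\cdots=P_m=0$, then $\sum_en_ey_e^s=0$ for
$1\le s\le m$. By the Vandermonde determinant there are no such values. So the $g_j(X_j)$ and $P_1,\dots,P_m$ form a
regular sequence, and
\begin{equation}
\label{first-bound}
\Hilb(\overline{\Gamma_K})\le\sum_{J\subseteq K}[m]!_{\qq}\prod_{j\in J}w[c_j]_{\qq}.
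\end{equation}

To bound $\Bd_\nu$, we multiply the summand of $J$ by $H_m$. Read $J$ as a path of $\nu$ steps starting at height $0$,
with an up step at each $i\in I$ and a level step at each $j\in J$. By \eqref{H-product}, the summand becomes a product
of step weights. At height $c$, an up step has weight $(1+w\qq^c)/(1-\qq)$ and a level step has weight $w[c]_{\qq}$. At
every height these add up to
\begin{equation*}
\lambda\coloneqq\frac{1+w}{1-\qq}.
\end{equation*}
Hence $\Bd_\nu(\Gamma_K)\le\lambda^\nu=\Hilb(\Gamma_K)$.

{\bf Case 2.} The module $\Gamma_{K,T}$.

Now $\eta_J$ is also killed by $\prod_{i\in I\cap T}X_i$. Put $h=|I\setminus T|$, so that this product has degree $m-h$.
If $m=h$, the quotient attached to $J$ is zero. Otherwise, at a common zero of the product and the $g_j(X_j)$, there are
at most $m-1$ distinct nonzero coordinates. As before, these polynomials and $P_1,\dots,P_{m-1}$ form a regular sequence.
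Thus
\begin{equation}
\label{second-bound}
\Hilb(\overline{\Gamma_{K,T}})\le\sum_{\substack{J\subseteq K\\ T\not\subseteq J}}
[m-1]!_{\qq}\,[m-h]_{\qq}\prod_{j\in J}w[c_j]_{\qq}.
\end{equation}

This time we multiply the summand of $J$ by $H_{m-1}$. The identity
$1-\qq^{m-h}=(1+w\qq^{m-1})-\qq^{m-h}(1+w\qq^{h-1})$ gives
\begin{equation*}
[m-1]!_{\qq}\,[m-h]_{\qq}\,H_{m-1}
=\prod_{c=0}^{m-1}\frac{1+w\qq^c}{1-\qq}
-\prod_{c=0}^{h-1}\frac{1+w\qq^c}{1-\qq}\,\prod_{c=h}^{m-1}\frac{\qq+w\qq^c}{1-\qq}.
\end{equation*}
The right side vanishes for $m=h$, so we may sum over all $J$. The first product contributes $\lambda^\nu$, as in Case~1.
In the second product, the up steps among the last $\tau$ steps have weight $(\qq+w\qq^c)/(1-\qq)$. This weight and
$w[c]_{\qq}$ add up to $\lambda-1$. We conclude that
\begin{equation*}
\Bd_{\nu-1}(\Gamma_{K,T})\le\lambda^\nu-\lambda^{\nu-\tau}(\lambda-1)^\tau=\Hilb(\Gamma_{K,T}).\qedhere
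\end{equation*}
\end{proof}

The next lemma is our substitute for Chevalley's theorem. Its first assertion holds for every $r\ge1$.

\begin{lemma}
\label{free-lemma}
The module $\Omega$ is $n$-free. For $p>1$, the module $Y''$ is $n$-free and the module $Y'$ is $(n-1)$-free.
\end{lemma}

\begin{proof}
The {\em type} of a monomial $x^\alpha\delta_J$ is the pair $(\rho,Z)$, where $\rho\in\{0,\dots,r-1\}^n$ is the reduction
of $\alpha$ modulo $r$ and $Z$ is the set of poles. Put $K=[n]\setminus Z$. Up to sign, the monomials of type $(\rho,Z)$
are the products $\mu\cdot x^\rho\delta_Z$, where $\mu$ is a monomial of $\Gamma_K$.

Totally order the types so that $(\rho,Z')<(\rho,Z)$ whenever $Z'$ has a smaller sum than $Z$. For $i\in K$,
multiplication by $X_i$ or $\eta_i$ preserves the type or gives zero. For $i\in Z$, multiplication by $X_i$ lowers the
type and multiplication by $\eta_i$ gives zero. The order therefore defines a finite filtration of $\Omega$ by
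$A$-submodules, whose successive quotients are the modules $\Gamma_K\cdot x^\rho\delta_Z$. The factor $x^\rho\delta_Z$
has $\theta$-degree $n-|K|$. Hence Lemma~\ref{model-lemma} gives $\Bd_n(\Omega)\le\Hilb(\Omega)$.

Tameness depends only on the type. So $Y''$ is filtered by the modules $\Gamma_K\cdot x^\rho\delta_Z$ of the types which
are not tame, and $\Bd_n(Y'')\le\Hilb(Y'')$.

The module $Y'$ is filtered by the modules $\Gamma_K\cdot x^\rho\delta_Z$ of the tame types, each taken modulo the
leading terms of $\EE$. The indices in $U$ are poles when they occur, because $b<r$. So the leading monomial of the
second element in \eqref{ideal-basis} is the one with $i=\max U$. The leading monomials of the basis \eqref{ideal-basis}
are distinct, and hence they span the leading terms of $\EE$. They are the monomials $x^\alpha\delta_J$ such that all
$\alpha_i\ge b$ and $J\cap U$ is either empty or $\{\max U\}$.

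Fix a tame type $(\rho,Z)$. If there is a pole $i_0$ with $\rho_{i_0}=b$, set
\begin{equation*}
T\coloneqq\{i:\rho_i<b\}\cup\{i>i_0:\rho_i=b\}.
\end{equation*}
Otherwise set $T\coloneqq\{i:\rho_i<b\}$. Tameness gives $T\subseteq K$. For the monomial $\mu\cdot x^\rho\delta_Z$, all
exponents are at least $b$ exactly when $\mu$ involves every $i$ with $\rho_i<b$. Its set $U$ consists of the $i$ with
$\rho_i=b$ which $\mu$ does not involve. Its set $J\cap U$ is $\{i_0\}$ in the first case and empty in the second. So it is
a leading monomial of $\EE$ exactly when $\mu$ involves every $i\in T$.

The successive quotients of $Y'$ are therefore the modules $\Gamma_{K,T}\cdot x^\rho\delta_Z$. By
Lemma~\ref{model-lemma}, $\Bd_{n-1}(Y')\le\Hilb(Y')$. In all three cases Lemma~\ref{relation-lemma} completes the proof.
\end{proof}

It remains to check that no generators are lost when $Y'$ and $Y''$ are glued together.

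\begin{lemma}
\label{exact-lemma}
The sequence $0\to\overline{Y'}\to\overline Y\to\overline{Y''}\to0$ is exact.
\end{lemma}

\begin{proof}
We must show that $Y'\cap A_+Y=A_+Y'$. Let $V''\subseteq Y$ be a bigraded subspace which maps isomorphically onto a
complement of $A_+Y''$ in $Y''$. The subspace $Y'+V''$ generates the $n$-bounded module $Y$. By
Lemma~\ref{spanning-lemma},
\begin{equation*}
A_+Y=A_+Y'+C,\qquad\text{where }C\coloneqq\sum_{k=0}^n(A_{n-k})_+(V'')^k .
\end{equation*}
Since $Y''$ is $n$-free, the projection $C\to Y''$ is injective. That is, $C\cap Y'=0$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
Let $z^k\chi'_k(g)$ and $z^k\chi''_k(g)$ be the bigraded traces of $g$ on $\overline{Y'}{}^{k}$ and
$\overline{Y''}{}^{k}$. By \eqref{Y-definition} and Lemma~\ref{exact-lemma}, their sum is the trace on $SR_G^k$. The
complement $V$ in \eqref{free-map} can be chosen $G$-stable, and $G$ fixes $A$. So Lemma~\ref{free-lemma} gives
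\begin{equation*}
\tr(g\mid Y')=\sum_{k=0}^{n-1}\chi'_k(g)\,z^kH_{n-1-k},\qquad
\tr(g\mid Y'')=\sum_{k=0}^{n}\chi''_k(g)\,z^kH_{n-k}.
\end{equation*}
It now suffices to show that $\Xi(g)$, $\Phi(g)$, and $\Psi(g)$ are the traces of $g$ on $\Omega$, $\Omega'$, and $\EE$.

A monomial is fixed up to a scalar by $g$ when its $x$-exponents and $\theta$-exponents are constant along each cycle.
Consider the span of the monomials whose $i$-th factor lies in $\CC[x_i]\oplus x_i^s\theta_i\CC[x_i]$ for every $i$. A
cycle $\gamma$ contributes to the trace on this space the factor
\begin{equation*}
\frac{1+(-1)^{\ell-1}\zeta^{s+1}(zq^s)^\ell}{1-\zeta q^\ell}=F_s(\gamma).
\end{equation*}
Taking $s=0$ gives $\tr(g\mid\Omega)=\Xi(g)$.

The tame monomials with no pole of exponent $b$ span the space with $s=b$. Any other tame monomial has exactly one factor
$x_i^{b-1}\theta_i$, with all other factors as before. It contributes to the trace only if $\{i\}$ is a cycle. This gives
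$\tr(g\mid\Omega')=\Phi(g)$.

Finally, $g$ fixes $E$ and $dE$, and the trace on $E\Omega$ is $q^{bn}\Xi(g)$. By Lemma~\ref{ideal-lemma}, multiplication
by $dE$ identifies $\EE/E\Omega$ with the span of the monomials $x^\alpha\delta_J$ having some $\alpha_i=0$. The monomials
with all $\alpha_i\ge1$ contribute $\prod_\gamma(F_0(\gamma)-1)$ to $\Xi(g)$. Hence $\tr(g\mid\EE)=\Psi(g)$.
\end{proof}

\begin{remark}
\label{positive-remark}
Since \eqref{free-map} is bijective for $Y'$ and $Y''$, every bound used for these modules is attained. Hence
$\Hilb(SR_G)$ is the sum, over all types $(\rho,Z)$, of $q^{|\rho|-|Z|}z^{|Z|}$ times an explicit polynomial with
nonnegative coefficients. This polynomial is the right side of \eqref{second-bound} if the type is tame, and of
\eqref{first-bound} if it is not. For $D_3$ the sum is
\begin{equation*}
[4]!_q+z(3+8q+11q^2+9q^3+4q^4+q^5)+z^2(3+6q+4q^2+q^3)+z^3,
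\end{equation*}
which agrees with the series of Rhoades and Wilson for the isomorphic group $\symm_4$.
\end{remark}

\section{Proof of Theorem~\ref{type-D-theorem}}
\label{TypeD}

We pass to ungraded characters by a limit. Fix an integer $a\ge1$, substitute $z=-q^{-(ra+r-1)}$ in
\eqref{main-equation}, and let $q\to1$. Then
\begin{equation*}
H_m=\prod_{j=1}^m\frac{1-q^{r(j-1-a)}}{1-q^{rj}}\longrightarrow(-1)^m\binom am ,
\end{equation*}
and $F_s(\gamma)\to-(ra+r-1-s)$ for every cycle of color $1$. All the $F_s(\gamma)$ have finite limits, so $\Psi(g)$ has
the same limit as $\prod_\gamma(F_0(\gamma)-1)$. Writing $\chi'_k$ and $\chi''_k$ for their values at $q=1$ from now on,
we get
\begin{equation}
\label{limit-equation}
\begin{aligned}
\sum_{m=0}^n\chi''_{n-m}(g)\binom am&=(-1)^n\lim\big(\Xi(g)-\Phi(g)\big),\\
\sum_{m=1}^n\chi'_{n-m}(g)\binom a{m-1}&=(-1)^n\lim\Big(\prod_\gamma(F_0(\gamma)-1)-\Phi(g)\Big).
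\end{aligned}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{dimension-corollary}]
Take $g=1$, and put $c=r-1-b$ and $\phi_n=(ra+c)^n+n(ra+c)^{n-1}$. The right sides of \eqref{limit-equation} are
$(ra+r-1)^n-\phi_n$ and $(ra+r)^n-\phi_n$. Their exponential generating functions in $n$ are
\begin{equation*}
\big(e^{(r-1)u}-(1+u)e^{cu}\big)e^{rau}\qquad\text{and}\qquad\big(e^{ru}-(1+u)e^{cu}\big)e^{rau}.
\end{equation*}
Expand $e^{rau}=\sum_m\binom am(e^{ru}-1)^m$ and compare coefficients of the binomials. Summing against $y^m$ gives the
formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{type-D-theorem}]
Here $r=2$ and $b=1$. Suppose $g\in W$ has $\pi$ cycles of color $1$, of which $\varphi$ have length $1$. The number of
cycles of color $-1$ is even. Let $\varepsilon=1$ if there are none, and $\varepsilon=0$ otherwise. We have
$\det g=(-1)^{n-\pi}$.

On a cycle of color $1$ we have $F_0\to-(2a+1)$ and $F_1\to-2a$. On a cycle of color $-1$ we have $F_0\to1$ and $F_1\to0$.
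If $\varepsilon=0$, there are at least two cycles of color $-1$, so every term of $\Phi(g)$ tends to zero. Thus
\eqref{limit-equation} becomes
\begin{align}
\label{double-prime-count}
\det g\,\sum_m\chi''_{n-m}(g)\binom am&=(2a+1)^\pi-\varepsilon(2a)^\pi-\varepsilon\varphi(2a)^{\pi-1},\\
\label{prime-count}
\det g\,\sum_m\chi'_{n-m}(g)\binom a{m-1}&=\varepsilon(2a+2)^\pi-\varepsilon(2a)^\pi-\varepsilon\varphi(2a)^{\pi-1}.
\end{align}
We identify the right sides as numbers of fixed points.

The arrangement consists of the hyperplanes $x_i=\pm x_j$ in $\mathbb R^n$. The face containing a point records the
ordered partition of $[n]$ by increasing absolute value of the coordinates, and the signs of the coordinates outside the
first block $B$. If $|B|=1$ it records nothing else. If $|B|\ge2$ it also records whether the coordinates in $B$ vanish,
and their signs if they do not.

Let $\Sigma''_m$ be the set of $m$-dimensional faces for which $|B|\ge2$ and the coordinates in $B$ vanish. These faces
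have $m$ blocks after $B$. Let $\Sigma'_m\coloneqq\Sigma_m\setminus\Sigma''_m$. These faces have $m-1$ blocks after $B$.
Define two finite $W$-sets:
\begin{itemize}
\item $\Pi''$ consists of the points of $\{0,\pm1,\dots,\pm a\}^n$ with at least two zero coordinates;
\item $\Pi'$ consists of the points of $\{0,\pm1,\dots,\pm a\}^n$ with exactly one zero coordinate, together with the
points of $\{\pm\frac12,\pm1,\dots,\pm a\}^n$ with at least two coordinates equal to $\pm\frac12$.
\end{itemize}
Send a point to its face and to the set of absolute values that it takes outside $B$. This gives equivariant bijections
\begin{equation}
\label{face-bijections}
\Pi''\cong\bigsqcup_m\Sigma''_m\times\binom{[a]}{m}\qquad\text{and}\qquad
\Pi'\cong\bigsqcup_m\Sigma'_m\times\binom{[a]}{m-1}.
\end{equation}

A point fixed by $g$ vanishes on the cycles of color $-1$ and is determined by one coordinate on each cycle of color $1$.
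So $g$ fixes $(2a+1)^\pi$ points of $\{0,\pm1,\dots,\pm a\}^n$. Of these, $\varepsilon(2a)^\pi$ have no zero coordinate
and $\varepsilon\varphi(2a)^{\pi-1}$ have exactly one. Thus the right side of \eqref{double-prime-count} counts the fixed
points in $\Pi''$. In the same way, the number of fixed points in $\Pi'$ is
\begin{equation*}
\varepsilon\varphi(2a)^{\pi-1}+\varepsilon\big((2a+2)^\pi-(2a)^\pi-2\varphi(2a)^{\pi-1}\big),
\end{equation*}
which is the right side of \eqref{prime-count}.

These equalities hold for all $a\ge1$, so we may compare coefficients of the binomials using \eqref{face-bijections}. We
find that $\det\cdot\chi''_{n-m}$ and $\det\cdot\chi'_{n-m}$ are the permutation characters of $\Sigma''_m$ and
$\Sigma'_m$. Adding them proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{tor-theorem}}
\label{Loops}

In this section $G=G(r,1,n)$, so that $A=\Omega^G$. The differential of $\mathcal K(\overline M)$ is zero for any
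$A$-module $M$. Hence reduction modulo $A_+$ induces a natural map
\begin{equation*}
\psi_M:\Tor^A(M,\CC)\longrightarrow\mathcal K(\overline M).
\end{equation*}
We will show that $\psi_\Omega$ is injective, and read off the answer along the way.

\begin{lemma}
\label{level-lemma}
Suppose $M$ is free over $A_m$ and $A_+M=(A_m)_+M$. Then $\psi_M$ is injective, and it induces an isomorphism
\begin{equation*}
\Tor^A(M,\CC)\cong\overline M\otimes\wedge\{\epsilon_{m+1},\dots,\epsilon_n\}\otimes\CC[v_{m+1},\dots,v_n].
\end{equation*}
\end{lemma}

\begin{proof}
Give the right side the zero differential. Map $\mathcal K(M)$ to it by reducing modulo $A_+$ and setting
$\epsilon_j=v_j=0$ for $j\le m$. Filter both complexes by the total degree in the variables $\epsilon_j,v_j$ with $j>m$.
The associated graded of $\mathcal K(M)$ is a direct sum of copies of the Koszul complex of $M$ over $A_m$. By freeness,
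that complex resolves $M/(A_m)_+M=\overline M$. So our map is a quasi-isomorphism. It factors through
$\mathcal K(\overline M)$, which shows that $\psi_M$ is injective.
\end{proof}

\begin{lemma}
\label{extension-lemma}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of $A$-modules. Suppose that $\overline{M'}\to\overline M$,
$\psi_{M'}$, and $\psi_{M''}$ are injective. Then $\psi_M$ is injective, and the sequence
\begin{equation*}
0\to\Tor^A(M',\CC)\to\Tor^A(M,\CC)\to\Tor^A(M'',\CC)\to0
\end{equation*}
is exact.
\end{lemma}

\begin{proof}
The composite $\Tor^A(M',\CC)\to\mathcal K(\overline{M'})\to\mathcal K(\overline M)$ is injective, and it factors through
$\Tor^A(M,\CC)$. So all connecting maps in the long exact sequence vanish. An element of $\ker\psi_M$ maps into
$\ker\psi_{M''}=0$. It therefore comes from $\Tor^A(M',\CC)$, and it is zero by injectivity of the same composite.
\end{proof}

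\begin{proof}[Proof of Theorem~\ref{tor-theorem}]
Let $M=\Omega$, and let $V\cong SR_G$ be a $G$-stable bigraded complement of $A_+\Omega$. By
Lemmas~\ref{spanning-lemma} and~\ref{free-lemma}, the $G$-stable submodules $M_0\subseteq\cdots\subseteq M_n=\Omega$
satisfy
\begin{equation*}
M_k=\bigoplus_{i\le k}A_{n-i}\otimes V^i\qquad\text{and}\qquad A_+M_k=\bigoplus_{i\le k}(A_{n-i})_+\otimes V^i .
\end{equation*}
It follows that $\overline{M_{k-1}}\to\overline{M_k}$ is injective. It also follows that $M_k/M_{k-1}$ satisfies the
hypotheses of Lemma~\ref{level-lemma} with $m=n-k$, and that $\overline{M_k/M_{k-1}}\cong SR_G^k$. Applying
Lemma~\ref{extension-lemma} inductively, we obtain an isomorphism of triply graded $G$-modules
\begin{equation*}
\Tor^A(\Omega,\CC)\cong\bigoplus_{k=0}^nSR_G^k\otimes\wedge\{\epsilon_{n-k+1},\dots,\epsilon_n\}
\otimes\CC[v_{n-k+1},\dots,v_n].
\end{equation*}
The variables $\epsilon_j$ and $v_j$ are $G$-invariant, of weights $\sigma q^{rj}$ and $\sigma zq^{rj-1}$. Taking traces
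gives the theorem.
\end{proof}

The passage to loop spaces uses three standard results.
\begin{enumerate}
\item Let $S$ be a graded polynomial ring and let $P_1,\dots,P_n\in S$ be a homogeneous regular sequence. The Hochschild
homology of $S/\langle P_1,\dots,P_n\rangle$ is the homology of the Koszul complex of the $P_j$ and $dP_j$ on the
differential forms of $S$. A class of homological degree $h$ and form degree $k$ lies in $HH_{h+k}$
\cite{BV,Wolffhardt}.
\item Compact K\"ahler manifolds are formal \cite{DGMS}.
\item If $\FF$ is a simply connected formal compact manifold, then $H^*(L\FF;\CC)\cong HH_*(H^*(\FF;\CC))$. A class in
$HH_i$ of internal degree $D$ has cohomological degree $D-i$ \cite{Jones}.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{loop-corollary}]
Take $r=1$, and let $\symm_\mu\subseteq\symm_n$ be the Young subgroup. By Borel's presentation,
$H^*(\FF_\mu;\CC)=S/\langle P_1,\dots,P_n\rangle$, where $S=\CC[x_1,\dots,x_n]^{\symm_\mu}$ and each $x_i$ has degree $2$.
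By Solomon's theorem, the differential forms of $S$ are $\Omega^{\symm_\mu}$. The three results above give
\begin{equation*}
H^*(L\FF_\mu;\CC)\cong\Tor^A(\Omega^{\symm_\mu},\CC)=\Tor^A(\Omega,\CC)^{\symm_\mu}.
\end{equation*}
A class of weight $q^iz^k\sigma^h$ has internal degree $2(i+k)$ and lies in $HH_{h+k}$. Its cohomological degree is
therefore $2i+k-h$. So we average Theorem~\ref{tor-theorem} over $\symm_\mu$ and substitute $q=y^2$, $z=y$, and
$\sigma=y^{-1}$. The term $k=n$ is absent, since $SR^n_{\symm_n}=0$. For $k<n$, the Hilbert series of the
$\symm_\mu$-invariants of $SR^k_{\symm_n}$ is obtained by pairing \eqref{fields} with $h_\mu$.
\end{proof}

For example, when $\mu=(n-1,1)$ only $k=0$ and $k=1$ contribute, with pairings $[n]_q$ and $[n-1]_q$. The sum is
$1/(1-y)$, which is the familiar Poincar\'e series of the free loop space of $\CC\mathbb P^{n-1}$.

\end{document}
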